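\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title[Normality of closures of spherical $B$-conjugacy classes]{Normality of closures of spherical $B$-conjugacy classes beyond the simply laced case}
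\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M27, 17B08. Secondary: 14M15, 14B05.}

\begin{abstract}
For a simple group of any type in characteristic zero, we determine the nilpotent elements of height $2$ whose Borel conjugacy class has a normal closure in the Lie algebra. The normal closures have rational singularities and the others are not unibranch. We extend the classification to all spherical nilpotent orbits except one, of type $F_4$.
\end{abstract}

\maketitle

\section*{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero. Let $G$ be a simple group with Lie algebra $\g$, and let $T\subset B$ be a maximal torus and a Borel subgroup. A non-zero nilpotent element $x\in\g$ belongs to an $\mathfrak{sl}_2$-triple. The largest eigenvalue on $\g$ of the semisimple member of the triple is the \emph{height} of $x$. Panyushev \cite{Pan} proved that $G\cdot x$ is spherical exactly when the height is $2$ or $3$. For such $x$ we ask whether the closure $Y$ of $B\cdot x$ in $\g$ is normal.

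Bender and Perrin \cite{BP} studied this question for $G$ simply laced and $x$ of height $2$. Their main theorem states that $Y$ is normal, with a rational resolution, away from the $G$-orbits contained in $Y$. They obtain the normality of all of $Y$ in type $A$ and for elements of rank $2$, and they expect it for all simply laced groups. They also give non-normal examples in types $B$, $C$ and $F_4$. Closures inside $G\cdot x$ were studied further by Jacques \cite{Jac}, for square-zero elements in types $A$, $B$ and $D$.

We give a necessary and sufficient condition for normality in every type. To state it, write $e_\beta$ for a root vector of weight $\beta$. For $G=\SO_{2n+1}$ or $\Sp_{2n}$ with $n\geq2$, let $B$ be the stabiliser of the self-orthogonal flag $V_i=\langle e_1,\dots,e_i\rangle$ in the natural representation $V$.

For $G=\Sp_{2n}$, identify $\g$ with $S^2V$ and set $i'=2n+1-i$, so that $e_i$ pairs only with $e_{i'}$. Every spherical nilpotent element is $B$-conjugate to a unique element
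$$x_\sigma=\sum_{i\in I,\ i\leq\sigma(i)}e_ie_{\sigma(i)},$$
where $\sigma$ is an involution of a subset $I\subset[1,2n]$ with $I\cap I'=\emptyset$ (see \cite{BP}, and also \cite{BM,BCE}). Call $a\in I$ an \emph{opener} if $a<\sigma(a)$ and a \emph{closer} if $a>\sigma(a)$. For an opener $a$, let $c(a)$ be the largest fixed point of $\sigma$ smaller than $a$, or $0$ if there is none, and set
$$I(a)=I\setminus\{\sigma(b)\mid b\text{ is an opener and }b\leq a\}.$$
Consider the following conditions on $a$.
\begin{itemize}
\item[(C1)] If $a>n+1$, then $a-1$ is an opener or a fixed point.
\item[(C2)] If some integer strictly between $c(a)$ and $a$ is not an opener, then $I(a)$ meets $\{i,i'\}$ whenever $c(a)<i\leq n$.
\end{itemize}

\begin{mthm}\label{main}
Let $x\in\g$ be nilpotent of height $2$ or $3$, and of height $2$ if $G$ has type $F_4$. Let $Y$ be the closure of $B\cdot x$ in $\g$.
\begin{enumerate}
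\item In types $A$, $D$ and $E$, the variety $Y$ is normal.
\item In type $B_n$, it is normal if and only if $x$ kills a vector of $V_{n+1}\setminus V_n$ or $x$ lies in the nilradical of the stabiliser of $V_n$.
\item In type $C_n$, for $x=x_\sigma$, it is normal if and only if every opener satisfies {\rm(C1)} and {\rm(C2)}.
\item In type $F_4$, it is non-normal if and only if $x$ is $B$-conjugate to $e_\beta$, where $\beta$ is a short root other than the two highest short roots.
\item In type $G_2$, it is normal if and only if $x$ has height $2$ or is $B$-conjugate to $e_\beta$, where $\beta$ is a positive short root.
\end{enumerate}
Whenever $Y$ is normal, it has rational singularities and is thus Cohen--Macaulay.
\end{mthm}

\begin{mcor}\label{cor-main}
For $G$ of any type and $x$ of height $2$, the variety $Y$ is normal if and only if its normalisation map is bijective.
\end{mcor}

For a reductive group, $Y$ is a product of varieties attached to the simple factors. For a given root system there are finitely many orbits to consider, so by spreading out Theorem \ref{main} also holds, with rational resolutions, in large characteristic. We prove nothing in small characteristic. We also leave open the classification for the one orbit of height $3$ in type $F_4$, where we only have Proposition \ref{prop-cone}.

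Here is an outline. Section \ref{sec-cones} extends Brion's results on multiplicity-free orbit closures \cite{Br1,Br2} across the $G$-orbits they contain, a case left open by \cite[Remark 3]{Br2}. This gives (1). Combined with the covers of Brylinski--Kostant \cite{BrKo} and Levasseur--Smith \cite{LS}, it reduces (2), (4) and (5) to linear algebra.

The main work is in type $C$. There we detect non-normality by square roots of minors. For the converse we realise $Y$ as the image of a log canonical centre, so that it is seminormal, and we show that the fibres of this map are connected. Deducing normality from these two properties is the strategy of \cite{PS,BP}, where Frobenius splittings are used. Our computation of canonical classes is close to one of He and Thomsen \cite{HT}. The singularities of Borel orbit closures in $\GL_r/\mathrm O_r$ were studied by Pin \cite{Pin}, and the case $\sigma=\mathrm{id}$ of (3) also follows from work of L\H{o}rincz \cite{Lo}.

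\section{$B$-orbit closures in spherical cones}\label{sec-cones}

In this section we prove the general regularity result used in all types. We may assume that $G$ is simply connected.

\subsection{Weak order}

A \emph{spherical cone} is a normal $G$-stable closed cone $X$ in a finite dimensional $G$-module which has a dense $B$-orbit. It has finitely many $B$-orbits, so these are stable under scaling. Recall that in a spherical variety, the irreducible closed subsets stable under the whole group are normal (see \cite{survey}).

A minimal parabolic subgroup $P=P_\alpha$ \emph{raises} $Y=\overline{B\cdot y}$ if $PY\neq Y$. The map $P\times^BY\to PY$ then has degree $1$ or $2$. The degree is $2$ exactly when the image of the stabiliser $P_y$ in $\mathrm{Aut}(P/B)=\PGL_2$ is the normaliser of a maximal torus \cite{Knop}. We then say that $(y,\alpha)$ has \emph{type $N$}. The variety $Y$ is \emph{multiplicity-free} if all the degrees are $1$ in every sequence of raisings starting from $Y$.

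\begin{prop}\label{prop-cone}
Let $Y$ be a $B$-orbit closure in a spherical cone $X$. The normalisation $Y^\nu$ has rational singularities. If $Y$ is multiplicity-free, then $Y$ is normal.
\end{prop}

The proof occupies the rest of the section.

\subsection{Vanishing results}

For a weight $\lambda$, let $\cL(\lambda)$ be the line bundle $G\times^B\kk_{-\lambda}$ on $G/B$, or any of its pull-backs. It is globally generated when $\lambda$ is dominant. For a complex $C$ of $B$-modules, set $C(\lambda)=C\otimes\kk_{-\lambda}$ and $D_\alpha C=R\mathrm{Ind}_B^{P_\alpha}C$. We use the following results.
\begin{itemize}
\item[(K)] Let $\pi:Q\to Q'$ be a surjective projective morphism of quasi-projective varieties with rational singularities. If its general fibre is irreducible and unirational, then $R\pi_*\cO_Q=\cO_{Q'}$ (Koll\'ar \cite[Theorem 7.1]{Ko1}).
\item[(T)] Let $M$ be a smooth irreducible $G$-variety, projective over an affine one, with an ample linearisation having semistable points. Then $H^i(M,\cO)^G=H^i(M/\!/G,\cO)$ for all $i$ (Teleman \cite{Tel}, see also \cite[Theorem 3.29]{HL}), and $M/\!/G$ has rational singularities (Boutot \cite{Bou}).
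\item[(M)] Let $E$ be a finite dimensional $G$-module and let $\mu$ be dominant. Then $E(\mu)$ is filtered by $B$-modules $H^0(X_w,\cL(\lambda))$, with $X_w\subset G/B$ a Schubert variety and $\lambda$ dominant (Mathieu \cite{Mat}, see also \cite{vdK}).
\end{itemize}

A \emph{model} is a smooth irreducible $B\times\Gm$-variety $Z$ with an equivariant projective morphism to $X$ which is generically finite onto its image. A model has a dense $B$-orbit. We set $A(Z)=R\Gamma(Z,\cO_Z)$. Each homogeneous component of this complex has finite dimensional cohomology.

\begin{lemma}\label{lem-van}
For $Z$ a model and $\lambda$ dominant, $H^i(B,A(Z)(\lambda))=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $M_0$ be the total space of $\cL(-\lambda)$ over $G\times^BZ$. It is projective over the product of $X$ with the simple module of highest weight $\lambda$. The group in the statement is $H^i(G\times^BZ,\cL(\lambda))^G$, a direct summand of $H^i(M_0,\cO)^G$.

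Let $E$ be a faithful $G$-module and $M=M_0\times\mathbb P(\End E)$. Choose an ample $G$-linearised bundle $\mathcal A$ on $M_0$ with a non-zero section. Every simple module occurs in positive degree in $\kk[\End E]$. Hence some $\mathcal A\boxtimes\cO(N)$ with $N>0$ has a non-zero invariant section. By (T), we have $H^i(M_0,\cO)^G=H^i(Q,\cO)$, where $Q=M/\!/G$.

The variety $Q$ is projective with connected fibres over $Q'=\Spec\kk[M_0]^G$. Since $G\times\Gm$ has a dense orbit in $M_0$, the variety $Q'$ is a point or an affine line. In the first case $M_0$ is unirational. In the second, each component of a general fibre of $M_0\to Q'$ has a dense $G$-orbit. In both cases the general fibre of $Q\to Q'$ is unirational, and (K) gives the result.
\end{proof}

\begin{lemma}\label{lem-dem}
Let $Z$ be a model with image $Y$. There is a model $Z'$ with image $P_\alpha Y$ and an isomorphism $D_\alpha A(Z)\simeq A(Z')$, compatible with the maps from $D_\alpha\kk[X]=\kk[X]$. If $Y$ is multiplicity-free and $Z\to Y$ is birational, then $Z'\to P_\alpha Y$ is birational.
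\end{lemma}

\begin{proof}
We have $D_\alpha A(Z)=R\Gamma(P_\alpha\times^BZ,\cO)$. Let $Z'$ be an equivariant projective resolution of the Stein factorisation of $P_\alpha\times^BZ\to X$. Resolve equivariantly the rational map from $P_\alpha\times^BZ$ to $Z'$. Since $P_\alpha$ has a dense orbit in the source, the general fibre has a dense orbit under a linear group, and (K) applies. Under the last assumptions, the general fibre of $P_\alpha\times^BZ\to P_\alpha Y$ is a point or is birational to $P_\alpha/B$. It is therefore connected.
\end{proof}

The next lemma is a variant of the cohomological criteria of \cite{vdK}.

\begin{lemma}\label{lem-detect}
Let $C$ be a bounded complex of $B$-modules with finite dimensional cohomology. Assume that $H^i(B,(D_{\alpha_1}\cdots D_{\alpha_s}C)(\lambda))=0$ for all $i>0$, all sequences of simple roots and all dominant $\lambda$. Then $H^i(C)=0$ for $i>0$.
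\end{lemma}

\begin{proof}
The complexes $R\Gamma(B,C\otimes D_\alpha C')$ and $R\Gamma(B,D_\alpha C\otimes C')$ both equal $R\Gamma(P_\alpha,D_\alpha C\otimes D_\alpha C')$. Moreover $H^0(X_w,\cL(\lambda))$ is obtained from $\kk_{-\lambda}$ by applying functors $D_\alpha$ \cite[Chapter 3]{BK}. By (M), we get $H^i(B,E\otimes C(\mu))=0$ for $i>0$, all $G$-modules $E$ and all dominant $\mu$. Thus $R^i\mathrm{Ind}_B^GC(\mu)=0$ for $i>0$. For $\mu$ sufficiently ample this module is $\mathrm{Ind}_B^G(H^i(C)(\mu))$, which is non-zero unless $H^i(C)=0$.
\end{proof}

\subsection{Extension of eigenfunctions}

\begin{lemma}\label{lem-eigen}
If $Y$ is multiplicity-free, every $B$-eigenfunction $f\in\kk[Y^\nu]$ of dominant weight $\lambda$ comes from a $B$-eigenfunction on $X$.
\end{lemma}

\begin{proof}
On a variety with a dense $B$-orbit, an eigenfunction is determined up to a scalar by its weight. Form $M_0$ as in Lemma \ref{lem-van} from a resolution of $Y$. By properness, and after taking $G$-invariants, the algebra $\bigoplus_{s\geq0}\kk[Y^\nu]^{(B)}_{s\lambda}$ is finite over $\bigoplus_{s\geq0}\kk[X]^{(B)}_{s\lambda}$. So some power $f^N$ with $N>0$ is the restriction of an eigenfunction $F\in\kk[X]$.

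Let $P$ be the stabiliser of the line $\kk F$ and $L\supset T$ its Levi subgroup. Then $\lambda$ is a character of $P$. Choose minimal parabolic subgroups of $P$ raising $Y$ successively to $PY$. The function $f$ extends by $\lambda$-equivariance to a rational function $f_1$ on $P_1\times^B\cdots\times^BP_s\times^BY$. This variety is birational to $PY$, and $f_1^N=F$ on $PY$.

The local structure theorem \cite{BLV} gives $\{F\neq0\}\simeq R_u(P)\times S$, where $S$ is an affine spherical $L$-variety. The trace of $PY$ on this open set is $R_u(P)\times S_1$, where $S_1\subset S$ is closed, irreducible and $L$-stable, hence normal. So $f_1$ is a regular $L$-eigenfunction on $S_1$. By complete reducibility it lifts to an $L$-eigenfunction on $S$. We obtain a rational $B$-eigenfunction on $X$ which extends $f$ and whose $N$-th power is $F$. It is regular because $X$ is normal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-cone}]
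Let $Z\to Y$ be an equivariant projective resolution. By Lemmas \ref{lem-van} and \ref{lem-dem}, Lemma \ref{lem-detect} applies to the homogeneous components of $A(Z)$. So $H^i(Z,\cO)=0$ for $i>0$, which is the first assertion.

Assume that $Y$ is multiplicity-free, and form the exact triangle $C\to\kk[X]\to A(Z)$. Applying functors $D_\alpha$ gives the same kind of triangle for another multiplicity-free orbit closure. For $\lambda$ dominant, $H^i(B,\kk[X](\lambda))=0$ for $i>0$. So Lemmas \ref{lem-van} and \ref{lem-eigen} show that the homogeneous components of $C$ satisfy the assumption of Lemma \ref{lem-detect}. Thus $H^1(C)=0$, that is, $\kk[X]\to\kk[Y^\nu]$ is surjective.
\end{proof}

\section{Covers of nilpotent orbits}

In this section $\hat X$ is a spherical cone with a finite equivariant morphism to the nilpotent cone of $\g$, and $x$ is the image of a point $\hat x\in\hat X$.

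\subsection{Relations of type $N$}

\begin{lemma}\label{lem-N}
Assume that $(\hat x,\alpha)$ has type $N$. After moving $\hat x$ by $P_\alpha$, its stabiliser contains a torus $S\subset T$ on which $\alpha$ is non-trivial, and an element $g\in C_B(S)\dot s_\alpha$ normalising $S$. The roots trivial on $S$ are orthogonal to $\alpha$, and $x$ lies in the subalgebra generated by their root spaces. Furthermore $G$ has type $B$, $C$ or $F_4$, and $\alpha$ is short.
\end{lemma}

\begin{proof}
Let $K$ be the stabiliser of $\hat x$ in $P_\alpha$ and $S$ a maximal torus of $K$. We may assume $S\subset T$. As $S$ has non-trivial image in $\PGL_2$, the root $\alpha$ is non-trivial on $S$, and $C_{P_\alpha}(S)=C_B(S)$. Since $K=K^\circ N_K(S)$, some $g\in N_K(S)$ maps outside the image of $S$. The tori $T$ and $gTg^{-1}$ are conjugate in $C_B(S)$. Hence $g\in C_B(S)\dot s_\alpha$, and $s_\alpha$ preserves $S$.

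If a root $\beta$ is trivial on $S$, so is $\beta-s_\alpha\beta$, and therefore $\beta\perp\alpha$. The nilpotent element $x$ lies in the derived algebra of $\g^S$, which is generated by these root spaces. If the last assertion failed, no $\beta\pm\alpha$ would be a root. The root subgroups $U_{\pm\alpha}$ would fix $x$, hence $\hat x$, and $K$ would map onto $\PGL_2$.
\end{proof}

\begin{cor}
Assertion {\rm(1)} and the last assertion of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
If $G$ is simply laced, $\overline{G\cdot x}$ is normal (see \cite{Hes} for height $2$ and \cite[Section 5]{Cos} in general). So (1) follows from Lemma \ref{lem-N} and Proposition \ref{prop-cone}. The last assertion follows from the first part of Proposition \ref{prop-cone}, whose proof does not use the normality of $X$.
\end{proof}

\subsection{A linear criterion}

Assume that $G$ is not simply laced. Let $\theta$ be the highest short root and $V(\theta)$ the simple module of highest weight $\theta$. Suppose that $\hat X\subset\g\oplus V(\theta)$ and that the finite morphism is the first projection. Write $\hat x=(x,y)$ and $\hat Y=\overline{B\cdot\hat x}$. Let $\fm$ be the $B$-submodule of $\g$ generated by $x$.

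\begin{lemma}\label{lem-linear}
Assume that $y\neq0$ and that $\hat Y\to Y$ is the normalisation. Then $Y$ is normal if and only if there is a $B$-linear map $\varphi:\fm\to V(\theta)$ with $\varphi(x)=y$. There is no such map if $\fm$ contains a long root vector $e_\gamma$ whose $B$-span contains $e_\theta$.
\end{lemma}

\begin{proof}
The graded map $\kk[\g]\to\kk[\hat Y]$ is surjective if and only if it is so in degree $1$. This means that the span of $\hat Y$ projects injectively to $\g$, that is, it is the graph of a map $\varphi$ as above. The image of $\varphi$ contains the highest weight line, so $\varphi(e_\theta)\neq0$. But $\varphi(e_\gamma)=0$, since $\gamma$ is not a weight of $V(\theta)$.
\end{proof}

\begin{lemma}\label{lem-nilrad}
Let $\mathfrak l\oplus\fu$ be the Levi decomposition of a standard maximal parabolic subalgebra. Assume that $[\mathfrak l,\mathfrak l]$ is simple with highest root $\gamma$. If $x\notin\fu$, then $e_\gamma\in\fm$.
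\end{lemma}

\begin{proof}
If $e_\gamma\notin\fm$, then $\fm$ contains no positive root vector of $\mathfrak l$. So its zero weight space lies in the centre $\mathfrak z$ of $\mathfrak l$. Then $\fm$ contains no simple coroot, hence no negative root vector. Thus $x\in\mathfrak z\oplus\fu$, and $x\in\fu$ because $x$ is nilpotent.
\end{proof}

\section{The group $\SO_{2n+1}$}

In this section we prove assertion (2) of Theorem \ref{main}. Here $V(\theta)=V$, and we normalise the form by $(e_{n+1},e_{n+1})=1$.

\subsection{The double cover}

A nilpotent element $x$ is spherical exactly when $x^2$ has rank at most $1$ \cite{Pan}. There is then a vector $y\in\operatorname{Im}x$, unique up to sign, with $x^2v=(v,y)y$ for all $v$. Add to $V$ an orthogonal unit vector $e_*$, and set $\hat xv=xv-(v,y)e_*$ and $\hat xe_*=y$. Then $\hat x=(x,y)$ is a square-zero element of $\mathfrak{so}_{2n+2}=\g\oplus V$.

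The closure $\hat X$ of its $\SO_{2n+2}$-orbit is normal \cite{Hes}. The relation $x^2=(\,\cdot\,,y)y$ holds on $\hat X$. So $\hat X$ is finite over a union of spherical nilpotent orbits of $G$, and it is a spherical cone for $G$.

\begin{lemma}\label{lem-kernel}
Let $U\subset y^\perp$ be an $x$-stable non-degenerate subspace. Assume that the orthogonal of $U\cap V_n$ in $U$ is $U\cap V_{n+1}$, and that these two spaces are distinct. Then $x$ kills a vector of $(U\cap V_{n+1})\setminus V_n$.
\end{lemma}

\begin{proof}
Since $x^2U=0$, the space $xU$ is isotropic. Hence $xU\cap V_{n+1}=xU\cap V_n$. Taking orthogonals in $U$ gives $U\cap V_{n+1}\subset\ker(x|_U)+(U\cap V_n)$.
\end{proof}

\begin{lemma}\label{lem-Bfree}
Type $N$ does not occur in $\hat X$. In particular $\hat Y$ is normal.
\end{lemma}

\begin{proof}
Suppose that $(\hat x,\alpha)$ has type $N$, and take $S$ and $g$ as in Lemma \ref{lem-N}. Then $\alpha=\varepsilon_n$, and $x$ kills $e_n$ and $e_{n+2}$. The space $V^S$ contains $y$ and is spanned by basis vectors, including $e_{n+1}$ but neither $e_n$ nor $e_{n+2}$. So $g$ preserves the flag induced on $V^S$ and acts by $-1$ on its middle quotient.

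Lemma \ref{lem-kernel} therefore applies to the $(-1)$-eigenspace in $V^S$ of the semisimple part of $g$. It gives $e\in V^S\cap V_{n+1}$, not in $V_n$, with $xe=0$ and $e\perp y$. The group $\SO(\langle e_n,e,e_{n+2}\rangle)$ lies in $P_\alpha$, fixes $\hat x$ and maps onto $\PGL_2$. This is a contradiction.
\end{proof}

\subsection{Normal orbit closures}

\begin{prop}
Assertion {\rm(2)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Suppose that $x$ kills $e\in V_{n+1}\setminus V_n$. The negative of the reflection in $e$ lies in $B$ and maps $(x,y)$ to $(x,-y)$. So $\hat Y$ is stable under the involution $(1,-1)$ of $\g\oplus V$. On $\hat X$, quadratic polynomials in $y$ are polynomials in $x$. Hence $Y$ is the quotient of $\hat Y$ by this involution, and is normal.

Suppose now that there is no such $e$. Then no $b\in B$ maps $(x,y)$ to $(x,-y)$, since Lemma \ref{lem-kernel} would apply to the fixed space of its semisimple part. So $y\neq0$ and $\hat Y\to Y$ is birational, and we may use Lemma \ref{lem-linear}. Let $\fu$ be the nilradical of the stabiliser of $V_n$. If $x\in\fu$, then $y=\pm\sqrt{-1}\,xe_{n+1}$. The map $z\mapsto ze_{n+1}$ is $B$-linear on $\fu$, so $Y$ is normal. If $x\notin\fu$, then $\fm$ contains $e_{\varepsilon_1-\varepsilon_n}$ by Lemma \ref{lem-nilrad}. As $\theta=\varepsilon_1$, the variety $Y$ is not normal.
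\end{proof}

\section{The group $\Sp_{2n}$}

In this section we prove assertion (3) of Theorem \ref{main}. We fix $x=x_\sigma$, set $r=|I|$, and let $m$ be the number of openers.

\subsection{Bundles over Schubert varieties}

For $0\leq h\leq r/2$, define a $B$-submodule of $\g$ by
$$\fa_h=\langle e_pe_q\mid p+q\leq r+1\text{ or }p,q\leq r-h\rangle\subset\fa_0=S^2V_r.$$
Let $w(1)<\dots<w(m)$ be the openers and $w(m+1)<\dots<w(r-m)$ the fixed points. Set $w(r+1-p)=\sigma(w(p))$ for $p\leq m$. Note that $I(w(p))=w([1,r-p])$ for $p\leq m$.

Extend $w$ to a permutation with $w(i')=w(i)'$, that is, to an element of the Weyl group. The image $\bar X_w$ of the Schubert variety $X_w$ in the variety of isotropic flags $N_1\subset\dots\subset N_r$ is given by the following conditions (see \cite{Pro}):
\begin{equation}\label{rank}
\dim(N_p\cap V_i)\geq\#\{q\leq p\mid w(q)\leq i\}\quad\text{for all }p\text{ and }i.
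\end{equation}
The bundle $X_w\times^B\fa_h$ descends to $\bar X_w$.

\begin{lemma}\label{lem-image}
The variety $Y$ is the image of the proper map $X_w\times^B\fa_m\to\g$.
\end{lemma}

\begin{proof}
It suffices to show that the orbit of $x$ under $B\cap wBw^{-1}$ is open in $w\fa_m$. Write $f_p=e_{w(p)}$ and define $p^*$ by $w(p^*)=\sigma(w(p))$. If $p\leq q$ and $w(p)\leq w(q)$, the tangent space to this orbit contains $f_pf_{q^*}$.

Let $f_if_j\in w\fa_m$ with $i\leq j$. Then $i\leq j^*$. If $w(i)\leq w(j^*)$, take $(p,q)=(i,j^*)$. Otherwise $w(i)$ is an opener and $w(j)$ is a smaller fixed point, and we take $(p,q)=(j,i^*)$.
\end{proof}

\subsection{Non-normal orbit closures}

\begin{prop}\label{prop-nonnormal}
If an opener $a$ violates {\rm(C1)} or {\rm(C2)}, then $Y^\nu\to Y$ is not injective.
\end{prop}

\begin{proof}
Set $c=a-2$ if (C1) fails, and $c=c(a)$ otherwise. The interval $(c,a)$ contains no fixed point, and it contains an integer $q$ which is not an opener. Let $I_t=\{i\in I\mid i>t\text{ and }\sigma(i)>t\}$. The set $I_c\setminus I_a$ consists of the openers in $(c,a]$ and their closers.

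\emph{A square root.} Let $J\subset(a,2n]$ and $K\subset(c,2n]$ satisfy $|J|=|I_a|$ and $|K|=|I_c|$. Write $\Delta_J$ for the principal minor on $S^2V$ with indices in $J$, and $b_{J,J_1}$ for the minors of $b\in B$. Since $x$ modulo $V_a$ has support $I_a$, the minor $\Delta_J(b\cdot x)$ is a non-zero constant times $b_{J,I_a}^2$. The same holds for $K$ and $I_c$.

If $b^0\in B$ fixes $x$, then replacing $b$ by $bb^0$ multiplies $b_{J,I_a}b_{K,I_c}$ by $\prod_{i\in I_a}b^0_{ii}\prod_{i\in I_c}b^0_{ii}$. The entry $(i,\sigma(i))$ of the matrix equation $b^0x=x\,{}^t(b^0)^{-1}$ gives $b^0_{ii}b^0_{\sigma(i)\sigma(i)}=1$, so this factor is $1$. Thus $f(b\cdot x)=b_{J,I_a}b_{K,I_c}$ is a well defined rational function on $Y$. Its square is a non-zero multiple of $\Delta_J\Delta_K$, so $f$ is regular on $Y^\nu$.

Suppose that $Y$ contains $x_\tau$, where $\tau$ is an involution of $K$ which fixes $a$ and preserves a subset $J\subset K$ as above. Then $f$ vanishes nowhere over $x_\tau$. The element of $T$ which changes the signs of $e_a$ and $e_{a'}$ fixes $x_\tau$ and changes the sign of $f$. So there are at least two points over $x_\tau$.

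\emph{Construction of $\tau$.} The torus scales the terms of $x_\sigma$ independently, so $Y$ contains the element attached to $\sigma|_{I_c}$. We use Lemma \ref{lem-image} for this element, and $w$ now denotes the corresponding sequence. Let $b$ be the smallest closer in $I_c\setminus I_a$. Exchange the values $b$ and $\sigma(a)$ in $w$, and then decrease some values, keeping the span of the corresponding basis vectors isotropic of dimension $|I_c|$. These operations do not decrease the right hand side of \eqref{rank}, so the new coordinate flag lies in $\bar X_w$.

We claim that we can turn $b$ into some $p\in(c,a)$, while every other value is unchanged or remains larger than $a$. If $b<a$, there is nothing to do. Assume $b>a$, and set $K_0=I_c\setminus\{b\}$. Then $q\notin K_0$. If some $p\in(c,a)$ satisfies $p,p'\notin K_0$, we replace $b$ by $p$. This covers the failure of (C1), with $p=a-1$.

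In the remaining case (C2) fails and $q'\in K_0$. Some pair $\{i,i'\}$ with $c<i\leq n$ misses $K_0$. Indeed, such a pair misses $I(a)$. If it meets $K_0$, it contains a closer of $I_c\setminus I_a$, so $c<b\leq2n-c$ and we can use $\{b,b'\}$ instead. By the assumption of this case, $i>a$. Hence $q'>n\geq i$. We replace $q'$ by $i$ and $b$ by $q$, which proves the claim.

The fibre of the bundle at the new flag contains the monomials obtained from the terms of $x_{\sigma|_{I_c}}$, one of which is now $e_ae_p$. It also contains $e_a^2$. The group $B$ transforms $e_a^2+e_ae_p$ into $e_a^2+e_p^2$ without changing the other monomials. This gives $x_\tau\in Y$, with $J$ the image of $I_a$.
\end{proof}

\begin{example}
In $\mathfrak{sp}_6$, the element $e_2^2+e_4e_6$ satisfies (C1) and (C2), while $e_1^2+e_3e_5$ violates (C2). Under the Borel subgroup of $\GL_6$, the orbit closure of the first element contains $e_3^2+e_4^2$, and the square root argument shows that it is not normal. So the criterion is not inherited from symmetric matrices.
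\end{example}

\subsection{Log canonical pairs}

We abbreviate log canonical to lc.

\begin{lemma}\label{lem-lc}
Let $1\leq l\leq r/2$. Let $(\delta_p)$ be non-negative rational numbers with sum $1$, vanishing outside $[l,r-l]$. Let $H_p\subset S^2V_r$ be the divisor of $\Delta_{(p,r]}$, and set $\Gamma=\sum_{0<p<r}\frac{1+\delta_p}2H_p$. Then $(S^2V_r,\Gamma)$ is lc and $\fa_l$ is an lc centre.
\end{lemma}

\begin{proof}
We use the following fact about a quasi-homogeneous $\Q$-divisor on a vector space with positive weights, which is lc away from the origin. If its degree is at most the sum of the weights, then it is lc. In case of equality the origin is an lc centre. This is seen on the weighted blow-up (compare \cite[8.13, 8.14]{Ko2}).

We first treat the non-degenerate tensors, by descending induction on the dimension of the Borel orbits. Such an orbit contains $x_\tau$ for an involution $\tau$ of $[1,r]$. A complement to its tangent space is
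$$E=\langle e_ie_j\mid i>\tau(j)\text{ and }j>\tau(i)\rangle.$$
Give $e_i$ the weight $\lambda_i=i-\tau(i)$. This action of $\Gm$ fixes $x_\tau$ and has positive weights on $E$. The pair is smoothly equivalent to its restriction to the slice $x_\tau+E$. The other points of the slice lie in larger orbits, where the pair is lc by induction.

Let $n_i=\#\{j\mid e_ie_j\in E\}=i-1-\#\{j<\tau(i)\mid\tau(j)<i\}$. The last cardinality is the same for $i$ and $\tau(i)$, so $n_i-n_{\tau(i)}=\lambda_i$. The sum of the weights of $E$ is therefore
$$\sum_i\lambda_in_i+\sum_{i>\tau(i)}\lambda_i=\sum_{i>\tau(i)}\lambda_i(\lambda_i+1).$$
The divisor $H_p$ has degree $2\sum_{\tau(i)\leq p<i}\lambda_i$. So $\Gamma$ has degree
$$\sum_{i>\tau(i)}\lambda_i\Big(\lambda_i+\sum_{\tau(i)\leq p<i}\delta_p\Big),$$
and the pair is lc at $x_\tau$. The two sums are equal for $\tau=\prod_{i\leq l}(i,r+1-i)$, whose orbit is dense in $\fa_l$ by Lemma \ref{lem-image}.

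Finally, taking the lower right block is a smooth surjection from the non-degenerate symmetric matrices of size $2r$ to $S^2V_r$. The pull-back of $\Gamma$ is at most a divisor of the same form in size $2r$. So the pair is lc everywhere.
\end{proof}

Let $X_v$ be a Schubert variety in the full flag variety of $\GL_r$ or of $\Sp_{2n}$. In both cases we write $B$ for the Borel subgroup. Let $\partial$ be the sum of the Schubert divisors $X_{vs_\beta}$ of $X_v$, where $\beta>0$. Then $-(K_{X_v}+\partial)\sim\cL(\rho)$, where we take $\rho=(r,\dots,1)$ for $\GL_r$. The pair $(X_v,\partial)$ is lc, since it pulls back crepantly to a Bott--Samelson variety with its normal crossing boundary (see \cite[Sections 2.2 and 3.4]{BK}). For a rational weight $\mu$, Chevalley's formula gives
$$\cL(\mu)\sim_\Q C(\mu):=\sum\langle\mu,\beta^\vee\rangle X_{vs_\beta}.$$

Set $E_h=X_v\times^B\fa_h$. Let $0\leq h<l\leq r/2$, let $(\delta_p)$ be as in Lemma \ref{lem-lc}, and let $t_1,\dots,t_h\in[0,1]$ be rational. For $p\leq h$, the coefficient $z_p$ of $e_pe_{r+1-p}$ is a $B$-eigenfunction on $\fa_h$. The projection of $\fa_h$ onto its middle block $S^2(V_{r-h}/V_h)$ is $B$-equivariant. We thus get a divisor on $E_h$:
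$$\Gamma=\sum_{p\leq h}t_p\operatorname{div}(z_p)+\sum_{h<p<r-h}\frac{1+\delta_p}2\operatorname{div}(\Delta_{(p,r-h]}).$$

\begin{lemma}\label{lem-class}
The pair $(E_h,\partial+\Gamma)$ is lc and $E_l$ is an lc centre. We have $-(K_{E_h}+\partial+\Gamma)\sim_\Q\cL(\mu+\nu)$, where $\nu$ is dominant, $\nu=0$ for $\GL_r$, and $\mu=\sum_{p\leq r}\mu_p\varepsilon_p$ is given by
$$\mu_p=t_p-1,\quad\mu_{r+1-p}=t_p\quad(p\leq h),\qquad\mu_p=-1+\sum_{q<p}\delta_q\quad(h<p\leq r-h).$$
\end{lemma}

\begin{proof}
Locally over $X_v$, the pair is the product of $(X_v,\partial)$, of the pair of Lemma \ref{lem-lc} for the middle block, and of a vector space with some coordinate hyperplanes. This proves the first assertion.

We have $-(K_{E_h}+\partial)\sim\cL(\rho-\kappa)$, where $\kappa$ is the sum of the weights of $\fa_h$. Set $\nu=\rho-(r,\dots,1,0,\dots,0)$. For $p\leq h$, for $h<p\leq r-h$ and for $r-h<p\leq r$, we have $\kappa_p=r+2-p$, $r+1-h$ and $r+1-p$ respectively. So the $p$-th coordinate of $\rho-\nu-\kappa$ is $-1$, $h-p$ and $0$ respectively. The formula follows, since $z_p$ is a section of $\cL(-\varepsilon_p-\varepsilon_{r+1-p})$ and $\Delta_{(p,r-h]}$ is a section of $\cL(-2\varepsilon_{p+1}-\dots-2\varepsilon_{r-h})$.
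\end{proof}

We shall apply two theorems on an lc pair $(E,\Delta)$, with $\Delta$ effective, and a projective morphism $\pi:E\to S$.
\begin{itemize}
\item[(KK)] Assume that $S$ is normal, that $\pi$ is surjective with connected fibres, and that $K_E+\Delta\sim_\Q0$. Then the image of an lc centre is Du Bois, hence seminormal (Koll\'ar and Kov\'acs \cite[Section 1]{KK}).
\item[(F)] Assume that $S$ is affine and that $-(K_E+\Delta)$ is $\pi$-ample. Then $H^0(E,\cO)\to H^0(W,\cO)$ is surjective for every lc centre $W$ (Ambro, Fujino; see \cite[Theorem 8.1]{Fuj}).
\end{itemize}

\subsection{Seminormality}

\begin{prop}\label{prop-semi}
If every opener satisfies {\rm(C1)}, then $Y$ is seminormal.
\end{prop}

\begin{proof}
Take $v=w$, and let $Y_0$ be the image of $E_0$ in $\g$. Consider the map from $G\cdot x$ to the Grassmannian of isotropic $r$-planes which sends a tensor to its support. Then $Y_0$ is the closure of the preimage of a Schubert variety, so it is multiplicity-free in the spherical cone $\overline{G\cdot x}$. By Proposition \ref{prop-cone} it is normal. The general fibre of $E_0\to Y_0$ is the fibre of $X_w$ over a point of the open cell of that Schubert variety, and is irreducible. So all the fibres are connected. If $m=0$, then $Y=Y_0$.

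For $m>0$, apply Lemma \ref{lem-class} with $h=0$, $l=m$ and $\delta_m=1$. Then $\mu=-(\varepsilon_1+\dots+\varepsilon_m)$. Let $H$ be a general divisor of $\cL(\nu)$, and set $\Delta=\partial+C(\mu)+\Gamma+H$. We have $K_{E_0}+\Delta\sim_\Q0$ and $C(\mu)\leq0$. By (KK) and Lemma \ref{lem-image}, it only remains to see that $\partial+C(\mu)$ is effective.

A negative coefficient can only come from $\beta=\varepsilon_p+\varepsilon_q$ with $p<q\leq m$ and $ws_\beta<w$, that is, $w(q)>w(p)'$. We show that $ws_\beta$ is then reached from $w$ by three reflections, each lowering the length. Hence $X_{ws_\beta}$ is not a divisor.

If $w(p)>n$, use the reflections in $2\varepsilon_p$, $2\varepsilon_q$ and $\varepsilon_p-\varepsilon_q$. If $w(p)\leq n$, then $w(p)'>n$ and $w(p)'\notin I$. Applying (C1) repeatedly, starting from $w(q)$, we find a fixed point $w(s)$ with $w(p)'<w(s)<w(q)$. So $w$ is decreasing on $q<s<p'$, and we reverse these three values by three reflections.
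\end{proof}

\subsection{Connectedness of the fibres}

In this subsection every opener satisfies (C1) and (C2). Fix a subspace $\Lambda$ which is the last term $N_r$ of some flag in $\bar X_w$. Let $F_\bullet$ be the complete flag of $\Lambda$ formed by the spaces $\Lambda\cap V_i$. Set $d_i=\dim(\Lambda\cap V_i)$ and $d(q)=d_{w(q)}$.

Define $u(1),\dots,u(r)$ successively: $u(q)$ is the largest integer which is at most $d(q)$ and differs from $u(1),\dots,u(q-1)$. This definition gives:
\begin{equation}\label{park}
\text{if }j\notin u([1,p])\text{ and }q\leq p,\text{ then }\ d(q)\geq j\iff u(q)>j.
\end{equation}

\begin{lemma}\label{lem-fibre}
The map $u$ is a permutation of $[1,r]$. The flags of $\bar X_w$ with $N_r=\Lambda$ form the Schubert variety $X_u$ of $\GL(\Lambda)$ relative to $F_\bullet$.
\end{lemma}

\begin{proof}
For flags in $\Lambda$, condition \eqref{rank} reads $\dim(N_p\cap F_j)\geq\#\{q\leq p\mid d(q)\leq j\}$ for $0\leq j\leq r$. These inequalities follow from the same ones with $u$ in place of $d$. Conversely, assume that they hold. Given $p$ and $j$, let $k\geq j$ be minimal with $k+1\notin u([1,p])$. By \eqref{park},
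$$\dim(N_p\cap F_j)\geq\#\{q\leq p\mid u(q)\leq k\}-(k-j)=\#\{q\leq p\mid u(q)\leq j\}.$$
Since such a flag exists, the case $j=0$ shows that $u$ takes positive values.
\end{proof}

Split $u([1,m])$ into maximal intervals, and call their preimages under $u$ the \emph{runs}. By \eqref{park}, the run over $[j,k]$ is $\{q\leq m\mid j-1\leq d(q)\leq k\}$. Since $d$ is non-decreasing on $[1,m]$, the runs are intervals, and they come in the same order as their images.

\begin{lemma}\label{lem-run}
Let $[p_1,p_2]$ be a run with image $[j,k]$. If $j>1$, then $p_2<u^{-1}(j-1)\leq r-p_2$.
\end{lemma}

\begin{proof}
We have $u^{-1}(j-1)>m$ by maximality. Suppose that $j-1\notin u([1,r-p_2])$. By \eqref{park}, every $q\leq r-p_2$ with $j-1\leq d(q)\leq k$ then belongs to the run.

Set $a_1=w(p_1)$ and $a=w(p_2)$. Let $b$ be the largest opener or fixed point smaller than $a_1$, or $0$ if there is none. By the previous paragraph, there is no fixed point in $[a_1,a]$, and $d_b\leq j-2$. Since $d_{a_1}\geq j$, we get $c(a)\leq b<a_1-1$. So $a_1-1$ is neither an opener nor a fixed point. Condition (C1) for $a_1$ gives $a_1\leq n+1$, hence $b<n$.

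By (C2) for $a$, there are $n-b$ indices $q\leq r-p_2$ with $b<w(q)\leq2n-b$. They all satisfy $w(q)\geq a_1$, because the elements of $I$ in $(b,a_1)$ are closers outside $I(a)$. The image of $\Lambda\cap V_{2n-b}$ in $V_{2n-b}/V_b$ is isotropic. Hence these indices satisfy
$$j\leq d(q)\leq d_{2n-b}\leq d_b+n-b\leq j+n-b-2.$$
By \eqref{park}, the $n-b$ distinct values $u(q)$ lie in $[j,j+n-b-2]$, which is absurd.
\end{proof}

\begin{lemma}\label{lem-conn}
The non-empty fibres of $X_u\times^B\fa_m\to S^2\Lambda$ are connected.
\end{lemma}

\begin{proof}
Take $v=u$, so that $E_0=X_u\times S^2\Lambda$. We show that $H^0(E_h,\cO)\to H^0(E_l,\cO)$ is surjective for each run $(h,l]$. Then $\kk[S^2\Lambda]\to H^0(E_m,\cO)$ is surjective, and the result follows by Stein factorisation.

Choose rational numbers $t_1,\dots,t_l\in[0,\frac12)$ which are constant on runs, decrease strictly from each run to the next, and vanish on $(h,l]$. Take $\delta_l=\delta_{r-l}=\frac12$, or $\delta_l=1$ if $2l=r$. In Lemma \ref{lem-class} we then have $\mu_p=t_p-1$ and $\mu_{r+1-p}=t_p$ for $p\leq l$, and $\mu_p=-\frac12$ for $l<p\leq r-l$.

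The Schubert divisors of $X_u$ correspond to the pairs $p<q$ such that $u(p)>u(q)$ and no $s\in(p,q)$ satisfies $u(p)>u(s)>u(q)$. We claim that $-1<\mu_p-\mu_q\leq0$ for these pairs. This is immediate if $p>l$, or if $l<q\leq r-l$. If $q\leq l$, then $p$ and $q$ lie in the same run, so $\mu_p=\mu_q$.

There remains the case $p\leq l$ and $q=r+1-p_0$ with $p_0\leq l$. Here $\mu_p-\mu_q=t_p-t_{p_0}-1$, so we need $p_0$ to lie after the run $[p_1,p_2]$ of $p$. Suppose that $p_0\leq p_2$, and let $[j,k]$ be the image of this run. Then $u(q)<j$, so $j>1$. By Lemma \ref{lem-run}, the index $s=u^{-1}(j-1)$ satisfies $p<s<q$ and $u(p)>u(s)>u(q)$. This contradiction proves the claim.

So $\partial+C(\mu)$ has its coefficients in $(0,1]$. For small rational $\epsilon>0$, the divisor $\Delta=\partial+C(\mu)-\epsilon C(\rho)+\Gamma$ is effective. The pair $(E_h,\Delta)$ is lc and has $E_l$ as an lc centre. Moreover $-(K_{E_h}+\Delta)\sim_\Q\cL(\epsilon\rho)$ is ample over $S^2\Lambda$. We conclude by (F).
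\end{proof}

\begin{cor}
Assertion {\rm(3)} of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
The conditions are necessary by Proposition \ref{prop-nonnormal}. Assume that they hold. Let $\tilde Y\to Y$ be the proper surjection from the bundle over $\bar X_w$ with fibre $\fa_m$. Let $\Phi$ be its fibre over a point $x_\tau\in Y$, where $\tau$ is an involution of $K$.

Set $V'=\langle e_i\mid i\notin K\cup K'\rangle$. The Borel subgroup $B\cap\Sp(V')$ of $\Sp(V')$ acts on $\Phi$. It fixes exactly one isotropic $r$-plane $\Lambda$ containing the support of $x_\tau$. By Borel's fixed point theorem, each connected component of $\Phi$ meets the locus $N_r=\Lambda$. This locus is connected by Lemmas \ref{lem-fibre} and \ref{lem-conn}, so $\Phi$ is connected.

Since $\tilde Y$ is normal, it maps onto $Y^\nu$. Hence $Y^\nu\to Y$ is bijective. It is an isomorphism by Proposition \ref{prop-semi}.
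\end{proof}

\section{The groups $G_2$ and $F_4$}

We number the simple roots as in \cite{Bourbaki}. The minimal nilpotent orbit has normal closure and is parabolically induced from a punctured line. Type $N$ does not occur in it \cite[Lemma 6]{Br1}, so its $B$-orbits have normal closures, as was already shown in \cite{BP}. In each of the two groups it remains to treat the orbit of the short root vectors.

\subsection{The group $G_2$}

This orbit has height $3$. By \cite{LS}, the normalisation of its closure is the closure $\hat X$ of the minimal orbit of $\mathfrak{so}_7=\g\oplus V(\theta)$. The point over a short root vector $e_\beta$ is $(e_\beta,v_\beta)$, with $v_\beta\neq0$ of weight $\beta$.

\begin{prop}
Assertion {\rm(5)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
By Lemma \ref{lem-N} and Proposition \ref{prop-cone}, the map $\hat Y\to Y$ is the normalisation, and Lemma \ref{lem-linear} applies. Grade $\g$ by the coefficient of the short simple root $\alpha_1$, and set $\fu=\g_1\oplus\g_2\oplus\g_3$. If $x\notin\fu$, then $e_{\alpha_2}\in\fm$ by Lemma \ref{lem-nilrad}, and $Y$ is not normal.

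Let $x\in\fu$. If its component in $\g_1$ vanishes, then $x\in B\cdot e_\theta$, since $[\g_1,\g_2]=\g_3$. Otherwise we may assume that this component is $e_\beta$, with $\beta=\alpha_1$ or $\alpha_1+\alpha_2$. Using $\exp(\fu)$ we reach $x=e_\beta+se_\gamma$, where $\gamma$ is the root of $\g_3$ orthogonal to $\beta$. For $s\neq0$ this element has height $\langle\beta+\theta,\beta^\vee+\gamma^\vee\rangle=4$. So $s=0$.

Finally, the $B$-module $\fu/\g_3$ is isomorphic to the sum of the three positive weight spaces of $V(\theta)$. This provides the map $\varphi$ for every positive short root $\beta$.
\end{proof}

\subsection{The group $F_4$}

Let $\hat X$ be the closure of the minimal orbit of $\mathfrak e_6=\g\oplus V(\theta)$. By \cite{BrKo}, the closure of $G\cdot e_\theta$ is the quotient of $\hat X$ by $(x,y)\mapsto(x,-y)$. The points over a short root vector $e_\beta$ are $(e_\beta,\pm v_\beta)$, with $v_\beta\neq0$ of weight $\beta$.

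\begin{prop}
Assertion {\rm(4)} of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
The orbit $G\cdot e_\theta$ is parabolically induced from the non-isotropic vectors in $\kk^7$, for a Levi subgroup of type $B_3$. Each of its $B$-orbits contains either a short root vector $e_\beta$, or an element $e_\gamma+e_{\gamma'}$ with $\gamma,\gamma'$ orthogonal long roots and $\beta=(\gamma+\gamma')/2$ a short root (see \cite{BP}).

The open orbit of $\hat X$ is induced from $\{(z,s)\in\kk^7\times\kk\mid(z,z)=s^2\neq0\}$. The same is true of the double cover of the orbit of Jordan type $(3,1^6)$ of $\SO_9$. By \cite[Lemma 6]{Br1} and Lemma \ref{lem-Bfree}, type $N$ does not occur. So $\hat Y$ is normal.

Let $x=e_\gamma+e_{\gamma'}$. It has weight $2$ for $\beta^\vee$. So does $y$, as the fibre over $x$ is finite, and thus $y$ has weight $\beta$. Some $t\in T$ satisfies $\gamma(t)=\gamma'(t)=1$ and $\beta(t)=-1$. Hence $\hat Y$ is stable under the involution, and its quotient $Y$ is normal.

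Let $x=e_\beta$. An element of $B$ fixing $e_\beta$ cannot send $v_\beta$ to $-v_\beta$. So $\hat Y\to Y$ is birational and Lemma \ref{lem-linear} applies. The two highest short roots are $\theta=(1232)$ and $(1231)$. If $\beta$ is one of them, the quotient of $\fm$ by its long root spaces is isomorphic to the $B$-span of $v_\beta$, and $Y$ is normal. For any other short root, $\fm$ contains $e_{(1221)}$ and hence the long root vector $e_{(1222)}$. Since $(1222)+\alpha_3=\theta$, the variety $Y$ is not normal.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{cor-main}]
Let $Y$ be non-normal. In type $C$, apply Proposition \ref{prop-nonnormal}. In types $B_n$ and $F_4$, the element $x$ lies in the orbit of the short root vectors. The description of the $B$-orbits in the last proof is valid in both types, so we may assume $x=e_\beta$.

Let $\alpha$ be $\alpha_n$ in type $B_n$ and $\alpha_3$ in type $F_4$. By Theorem \ref{main}, the root $\alpha$ occurs in $\theta-\beta$. So the shortest element $w$ with $w\theta=\beta$ satisfies $w\geq s_\alpha$. By parabolic induction, $\hat Y=\overline{BwB}\cdot\overline{B\cdot(e_\theta,v_\theta)}$ for a suitable sign of $v_\theta$. Thus the cone $\hat Y$ contains both $(e_\theta,v_\theta)$ and $\dot s_\alpha(e_\theta,v_\theta)=-(e_\theta,-v_\theta)$. Hence $Y^\nu=\hat Y$ has two points over $e_\theta$.
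\end{proof}

\end{document}
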